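\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumptioninner}{Assumption}
\newenvironment{assumption}[2]{\renewcommand{\theassumptioninner}{#1}\begin{assumptioninner}[\textbf{#2}]}{\end{assumptioninner}}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remarks}{Remarks}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{\bf Identification of Quantile Regression\\ in Short Panels with Fixed Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize\noindent
We consider the linear panel quantile model in which each individual has a separate intercept at every quantile, so that the fixed effect is an unknown function. Estimation theory for this model lets the number of periods $T$ grow. We show that the slope function can be point identified with $T$ fixed. For a regressor that is iid given the effect, we find a condition on the distribution of the regressor alone that is necessary and sufficient for identification of monotone slope functions. The errors may have arbitrary serial dependence, and the intercept function may be arbitrarily related to the individual's regressor distribution. The condition holds with $T=2$ for standard families of continuous regressors, for their nonparametric mixtures, and for generic designs. For every $T$ it fails for finitely supported regressors and for some analytic designs. One continuous regressor with a strictly monotone slope also identifies the slopes of all other regressors from four periods. With independent errors, $4L$ periods suffice if that slope takes each value at most $L$ times, but no fixed $T$ suffices for all smooth slopes, even under random assignment. We give an estimator that is consistent for fixed $T$ and an extension to endogenous regressors.
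\end{abstract}

\newpage

\section{Introduction}

We study identification of quantile regression (QR) with fixed effects when the number of periods is small. The data are $\{y_{it},z_{it}\}_{t=1}^T$ for individuals $i=1,\ldots,N$, and the model is
\begin{equation}
 Q_{y_{it}}(\tau\mid z_{i1},\ldots,z_{iT},A_i)=z_{it}'\theta(\tau)+\alpha_i(\tau)
 \qquad\text{for all }\tau\in(0,1).
 \label{eq:model}
\end{equation}
Here $A_i$ collects the unobserved time-invariant characteristics of individual $i$, including the function $\alpha_i(\cdot)$. This is the model behind the common practice of reporting fixed effects QR estimates over a range of quantiles. It is Example~1 of \citet{AHW2026}, henceforth AHW.

The theory of fixed effects QR is a large-$T$ theory. AHW show that the fixed effects estimator has a bias of order $1/T$, and that a modified Jackknife removes it when $N/T^3\to0$. They interpret the estimator as smoothing $\theta(\cdot)$ over a window whose width is of order $T^{-1/2}$. Their fixed-$T$ consistency result is for constant $\theta(\cdot)$. This leaves a basic question. Does a short panel contain enough information to determine a slope that varies across quantiles? One might expect that it does not, because $T$ outcomes cannot in general reveal the distribution of the random function $\alpha_i(\cdot)$.

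We show that it often does. Like AHW, we take the regressors to be bounded and iid over $t$ given $A_i$. We do not restrict the dimension of $\alpha_i(\cdot)$, or its relation to the individual's regressor distribution. We establish the following results.

\begin{enumerate}[label=(\roman*)]
\item For a scalar regressor, and with arbitrary serial dependence in the errors, we give a necessary and sufficient condition for point identification of monotone slope functions. It involves only the distribution of the regressor, and it extends the within-variation condition of the linear model.

\item The condition holds with $T=2$ if the conditional density of the regressor extends analytically to an unbounded complex domain. This covers truncated normal, Student, gamma, lognormal and beta regressors, and individual-specific mixtures within these families. It also holds with $T=2$ for generic continuous designs. For every $T$ it fails for finitely supported regressors, and analyticity on a bounded domain is not enough.

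\item With several regressors, and a corresponding condition on the design, it suffices that one of them is continuous and has a strictly monotone slope. Four periods then identify all of $\theta(\cdot)$, including the slopes of discrete regressors.

\item If the errors are independent over time, monotonicity can be dropped. Then $4L$ periods suffice when the slopes of the continuous regressors jointly take each value at most $L$ times. Some such restriction is needed. For every $T$ we construct two smooth slope functions that generate exactly the same data under random assignment.

\item A minimum distance estimator is consistent as $N\to\infty$ with $T$ fixed. With an endogenous regressor and a heterogeneous linear first stage, two periods identify the distribution of the quantile effects.
\end{enumerate}

Our argument starts from the moments of the outcome. For a scalar regressor, $\E[y_{it}^j\mid z_{it},A_i]$ is a polynomial of degree $j$ in $z_{it}$. Its leading coefficient $\int_0^1\theta(\tau)^jd\tau$ is common to all individuals, and its other $j$ coefficients are incidental parameters. Differencing them out within an individual takes $j+1$ periods, so a short panel appears to deliver only $T-1$ moments. We instead weight individuals by a function of their first-period regressor, chosen so that the incidental terms are small in mean square, and we use the second-period regressor as an instrument. The main step is to show that such weights exist for every $j$.

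\bigskip

Fixed effects QR goes back to \citet{Koenker2004}. Its large-$T$ theory was developed by \citet{KGM2012}, \citet{GalvaoKato2016} and \citet{GGV2020}, and most recently by AHW and \citet{ChiangWu2026}. These papers need the linear model at only one quantile, whereas we use it at all quantiles. For fixed $T$ and a single quantile, \citet{Rosen2012} and \citet{KhanTamer2026} obtain set identification in general. The latter also allow arbitrary serial dependence, and they obtain point identification from regressors with large support.

Point identification results for short panels have mostly restricted the form of $\alpha_i(\cdot)$. \citet{Canay2011} takes it to be a location shift. \citet{ArellanoBonhomme2016} use finite-dimensional effects whose distribution is identified under the completeness conditions of \citet{HuSchennach2008}. The closest earlier work that we know of is the unpublished paper of \citet{Ponomareva2011}. She recovers quantile coefficients from moments under location-shift effects, and reports that with continuous covariates identification can extend to effects that vary across quantiles. We rely on her summary of these results and have not compared her assumptions with ours in detail. Theorem~\ref{th:prouhet} below shows that continuous covariates alone do not identify \eqref{eq:model}, so any such result needs further restrictions.

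Reading the moments of a random slope from polynomial regressions is due to \citet{BeranHall1992}. See \citet{Masten2018} and \citet{GaillacGautier2021} for regressors or instruments with limited variation that are independent of the coefficients, and \citet{ArellanoBonhomme2012} and \citet{BotosaruPowell2026} for panels. \citet{AltonjiMatzkin2005} and \citet{BesterHansen2009} handle correlated effects through exchangeability or index restrictions. Our weights are in the spirit of functional differencing \citep{Bonhomme2012,DhaeneWeidner2023}, but they are built from the distribution of the regressors and need no parametric likelihood. Conditioning on equal regressor values, as we do in Section~\ref{sec:several}, follows \citet{Evdokimov2010}. The counterexample in that section builds on \citet{Prouhet1851} and on its use to construct different words with the same short subsequences \citep{Manvel1991}.

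\bigskip

Section~\ref{sec:setup} states the model and the necessary and sufficient condition. Section~\ref{sec:diff} shows when the condition holds and when it fails. Section~\ref{sec:several} treats several regressors and non-monotone slopes. Sections~\ref{sec:estimator} and~\ref{sec:iv} cover estimation and endogenous regressors. The Appendix gives the proofs.

\section{Model and Identification Condition}
\label{sec:setup}

\subsection{Setup and Main Assumptions}

Individuals are sampled at random, $y_{it}$ is scalar, $z_{it}\in\R^d$, and $T\geq2$. Let $y_i$ and $z_i$ denote the histories over all $T$ periods. The variable $A_i$ takes values in an arbitrary standard Borel space. Throughout, $U$ is uniform on $(0,1)$, and ``monotone'' means nondecreasing or nonincreasing.

\begin{assumption}{QR}{Quantile Model}\label{ass:QR}
For each $t$,
\[
 y_{it}=z_{it}'\theta(U_{it})+\alpha_i(U_{it}),
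\]
where $U_{it}$ is uniform on $(0,1)$ conditional on $(z_i,A_i)$, $\theta$ is measurable, and $\alpha_i(\tau)$ is a measurable function of $(A_i,\tau)$. With probability one, $\tau\mapsto z'\theta(\tau)+\alpha_i(\tau)$ is nondecreasing for every $z$ in the support of $z_{it}$ given $A_i$.
\end{assumption}

\begin{assumption}{CI}{Conditional Independence}\label{ass:CI}
Given $A_i$, the regressors $z_{i1},\ldots,z_{iT}$ are iid.
\end{assumption}

\begin{assumption}{RC}{Regularity Conditions}\label{ass:RC}
The regressors are bounded, and $\E\exp(c\|\theta(U)\|)<\infty$ for some $c>0$. For each $j$ there is a constant $C_j$ with $\int_0^1|\alpha_i(\tau)|^jd\tau\leq C_j$ almost surely.
\end{assumption}

Assumption~\ref{ass:QR} restates \eqref{eq:model}. It leaves the joint distribution of the ranks $U_{i1},\ldots,U_{iT}$ given $(z_i,A_i)$ unrestricted. Assumption~\ref{ass:CI} is weaker than its counterpart in AHW, which also covers the outcomes. Assumption~\ref{ass:RC} bounds moments of all orders where AHW bound one moment, but it does not require the outcome to have a density.

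A \emph{structure} is a specification of $\theta$, $\alpha_i$ and the distribution of $(A_i,z_i,U_{i1},\ldots,U_{iT})$ that satisfies these three assumptions. Two structures are \emph{equivalent} if they give the same distribution of $(y_i,z_i)$. Objects belonging to the second structure carry a tilde.

\subsection{A Necessary and Sufficient Condition}

Let $d=1$. A \emph{representation} of the distribution of $z_i$ is any joint distribution of $(A_i,z_i)$ that has this marginal and satisfies Assumption~\ref{ass:CI}.

\begin{assumption}{WV}{Within Variation of All Orders}\label{ass:WV}
There do not exist a representation, an integer $j\geq1$ and bounded measurable functions $c_0,\ldots,c_{j-1}$ such that
\begin{equation}
 \E\Big[\,z_{i1}^j+\sum_{l<j}c_l(A_i)\,z_{i1}^l\;\Big|\;z_i\Big]=0 .
 \label{eq:WV}
\end{equation}
\end{assumption}

This is a property of the observed distribution of $z_i$. Suppose that \eqref{eq:WV} holds. By symmetry, each $z_{it}$ is then a root of the same monic polynomial of degree $j$, with coefficients $\E[c_l(A_i)\mid z_i]$. For $j=1$ this says that the regressor is constant over time, which is what the usual rank condition excludes. If the $z_{it}$ are distinct with positive probability, then \eqref{eq:WV} is impossible for all $j<T$. The substance of the assumption is that it is also impossible for $j\geq T$.

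\begin{theorem}[\bf Identification]\label{th:iff}
Let $d=1$, and fix the distribution of $z_i$ in some structure. The following statements are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Assumption~\ref{ass:WV} holds.
\item In any two equivalent structures with this distribution of $z_i$, the variables $\theta(U)$ and $\tilde\theta(U)$ have the same distribution.
\item In any two equivalent structures with this distribution of $z_i$ and with monotone $\theta$ and $\tilde\theta$, we have $\theta=\tilde\theta$ almost everywhere.
\end{enumerate}
If (a) fails, then (b) and (c) fail for a pair of smooth, strictly increasing slope functions.
\end{theorem}

\begin{remarks}~
\begin{itemize}
\item[(i)] Monotone slopes arise in every linear location-scale model. The direction of monotonicity need not be known.
\item[(ii)] Statement (b) needs no shape restriction. It identifies, for example, the share of quantiles at which the regressor has a positive effect.
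\item[(iii)] The theorem concerns $\theta(\cdot)$ only. The distribution of $\alpha_i(\cdot)$ is not recovered at any stage of the proof.
\end{itemize}
\end{remarks}

\section{Approximate Differencing}
\label{sec:diff}

We now show that Assumption~\ref{ass:WV} can hold with only two periods. The tools are stated for general $d$, because Section~\ref{sec:several} uses them too. Fix a compact set $\cZ\subset\R^d$ and a finite measure $\lambda$ with support $\cZ$. The set $\cZ$ need not contain the support of the regressors.

\begin{assumption}{CD}{Continuous Densities}\label{ass:CD}
On $\cZ$, the distribution of $z_{it}$ given $A_i$ has a continuous $\lambda$-density $f_i$ that is bounded by a constant.
\end{assumption}

A \emph{weight} is a continuous function $G_i:I\to[0,C]$ determined by $A_i$, where $I$ is a nondegenerate compact interval and $C$ is a constant. The leading case is $G_i=f_i$. For an integer $r\geq0$ and a signed measure $\omega$ with finite support in $I\times\cZ^r$, let
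\[
 Z_l(\omega)=\int s^l\,G_i(s)\prod_{t=1}^r f_i(z_t)\;\omega(ds,dz_1,\ldots,dz_r).
\]
This is a bounded function of $A_i$. We write $\|\cdot\|_2$ for the $L^2$ norm.

\begin{definition}\label{def:diff}
The weight $G_i$ \emph{admits differencing} with $r$ auxiliary periods if, for every $j\geq0$ and $\varepsilon>0$, there is an $\omega$ with
\[
 \|Z_j(\omega)\|_2=1,\qquad \|Z_l(\omega)\|_2\leq\varepsilon\quad\text{for all }l<j .
\]
\end{definition}

Such an $\omega$ acts like a difference operator of order $j$, in mean square across individuals. For $G_i=f_i$ and $r=0$, the norms in the definition depend only on $\E[f_i(s)f_i(s')]$, the joint density of $(z_{i1},z_{i2})$.

For the last part of the next lemma, fix $0<c<C$ and let $\mathcal F$ be the set of continuous probability densities on $\cZ$ with values in $[c,C]$, under the supremum norm. A \emph{design} is a distribution of $f_i$ on $\mathcal F$. The designs form a Polish space under weak convergence. A property is \emph{generic} if it holds on a dense $G_\delta$ subset.

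\begin{lemma}\label{lem:designs}
Let $G_i$ be a weight that is not identically zero with probability one. It admits differencing in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item \emph{Analytic designs, $r=0$.} There is an unbounded connected open set $\Omega\subset\mathbb C$ containing $I$ to which $G_i$ extends holomorphically. On each compact subset of $\Omega$ the extension is bounded uniformly in $A_i$.
\item \emph{Finite-rank designs, $r=0$.} $G_i$ lies in a fixed finite-dimensional space of functions.
\item \emph{Complete designs.} $G_i$ is a function of $f_i$. The only square integrable $h(f_i)$ with $\E[h(f_i)\prod_{t\leq r}f_i(z_t)]=0$ for all $z_1,\ldots,z_r\in\cZ$ is zero.
\end{enumerate}
Moreover, if $G_i$ is the image of $f_i$ under a fixed bounded continuous map from $\mathcal F$ to the positive functions in $C(I)$, then $G_i$ admits differencing with $r=0$ for a generic design.
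\end{lemma}

The idea in case (a) is the following. If differencing fails at order $j$, then $s^jG_i(s)$ is obtained from $G_i(s),sG_i(s),\ldots,s^{j-1}G_i(s)$ by one bounded linear operator that does not depend on $s$. This relation continues analytically to all of $\Omega$. It cannot hold there, because $|s|^j$ eventually dominates the lower powers.

\begin{theorem}[\bf Designs]\label{th:designs}
Let $d=1$.
\begin{enumerate}[label=(\roman*)]
\item Let Assumption~\ref{ass:CD} hold with Lebesgue measure on an interval $\cZ$. If $f_i$ admits differencing with $r$ auxiliary periods and $T\geq2+2r$, then Assumption~\ref{ass:WV} holds. In particular, it holds with $T=2$ for analytic, finite-rank and generic designs.
\item Assumption~\ref{ass:WV} fails for every $T$ if $z_{it}$ has finite support.
\item For every $T$ and $R\geq1$, Assumption~\ref{ass:WV} fails for some design on $[0,1]$ in which each $f_i$ is a polynomial with $|f_i(s)-1|\leq1/2$ for all complex $|s|\leq R$.
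\end{enumerate}
\end{theorem}

Theorems~\ref{th:iff} and~\ref{th:designs}(i) together show that two periods identify every monotone slope function in these designs. Part (iii) shows that the domain in Lemma~\ref{lem:designs}(a) cannot be allowed to be bounded.

\begin{example}[\bf Exact Moment Conditions]
Let $f_i(z)=(1+c_iz)/2$ on $[-1,1]$, where $|c_i|\leq1$, $\E c_i^2>0$, and $c_i$ is arbitrarily related to $\alpha_i(\cdot)$. The Legendre polynomial $P_{j+1}$ is orthogonal to $z^lf_i(z)$ for every $l<j$. Since $\E[z_{i2}\mid A_i]=c_i/3$, we obtain
\[
 \int_0^1\theta(\tau)^jd\tau
 =\frac{\E[\,P_{j+1}(z_{i1})\,z_{i2}\,y_{i1}^j\,]}{\E[\,P_{j+1}(z_{i1})\,z_{i2}\,z_{i1}^j\,]}
 \qquad\text{for every }j .
\]
In this design each moment of $\theta(U)$ is an instrumental variables coefficient, and it is estimable at rate $\sqrt N$ from two periods.
\end{example}

\begin{remarks}~
\begin{itemize}
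\item[(i)] Case (a) covers normal, Student, gamma, lognormal and beta densities, truncated to a bounded interval, with individual-specific parameters in a compact set. Take $\cZ$ in the interior of the support, and take $\Omega$ to be the plane, a strip or a half-plane. Arbitrary individual-specific mixtures within one family are covered as well, so $f_i$ may itself be infinite-dimensional.
\item[(ii)] Case (b) needs no smoothness beyond continuity. It includes random assignment and any finite number of latent regressor types.
\item[(iii)] Case (c) concerns the heterogeneity in $f_i$ and not that in $\alpha_i(\cdot)$. It holds with $r=1$ if $f_i(z)=g(z-\mu_i)$, where $\mu_i$ is bounded, $g$ is any continuous density with compact support, and $\cZ$ contains the support of $z_{it}$. The reason is that the Fourier transform of $g$ is nonzero on a dense set.
\end{itemize}
\end{remarks}

\section{Several Regressors and Non-Monotone Slopes}
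\label{sec:several}

\subsection{Identification of the Full Coefficient Vector}

Let the first $p\geq1$ regressors be continuous, and let the other $d-p$ be discrete or continuous. Partition $\theta=(\beta',\gamma')'$ accordingly. A vector $v\in\R^p$ is identified with $(v',0')'\in\R^d$.

\begin{assumption}{AD}{Approximate Differencing}\label{ass:AD}
There are points $z^0,\ldots,z^{d-p}\in\cZ$, a set $\mathcal V\subset\R^p$ and an integer $r\geq0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item No nonzero homogeneous polynomial vanishes on $\mathcal V$. The vectors formed by the last $d-p$ coordinates of $z^h-z^0$, $h\geq1$, are linearly independent.
\item For each $v\in\mathcal V$ there is an interval $I$ such that $z^h+sv\in\cZ$ for all $h$ and $s\in I$. For all $k\geq1$ and $h\geq1$, the weights
\[
 f_i(z^0+sv)^k\qquad\text{and}\qquad f_i(z^0+sv)^kf_i(z^h+sv)^k
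\]
admit differencing with $r$ auxiliary periods.
\end{enumerate}
\end{assumption}

For $p=1$ one can take $\mathcal V=\{1\}$, and in general $\mathcal V$ can be taken countable. The conditions of Lemma~\ref{lem:designs} are inherited by products. Hence part (ii) holds with $r=0$ for designs that are analytic along these lines, of finite rank, or generic. The only further requirement is that the products do not vanish identically, which is an overlap condition.

For part of the next theorem we return to the sampling scheme of AHW.

\begin{assumption}{IR}{Independent Ranks}\label{ass:IR}
$U_{i1},\ldots,U_{iT}$ are independent conditional on $(z_i,A_i)$.
\end{assumption}

\begin{theorem}[\bf Several Regressors]\label{th:several}
Consider two equivalent structures that satisfy Assumption~\ref{ass:CD}, and let the first satisfy Assumption~\ref{ass:AD}. Then $\theta=\tilde\theta$ almost everywhere in each of the following cases.
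\begin{enumerate}[label=(\roman*)]
\item $T\geq4+2r$, $p=1$, $\beta$ is strictly monotone, and $\tilde\beta$ is monotone.
\item $T\geq4L+2r$, both structures satisfy Assumption~\ref{ass:IR}, and outside a null set of quantiles $\beta$ takes each value in $\R^p$ at most $L$ times.
\end{enumerate}
\end{theorem}

The shape of $\gamma$ is unrestricted in both parts. In part (ii) the shape of $\tilde\beta$ is unrestricted too, so neither $L$ nor monotonicity has to be imposed in estimation. The case $L=1$ includes every curve $\beta$ in $\R^p$ with finitely many self-intersections.

Part (ii) uses order statistics. Among $k$ periods with the same regressor value, the largest outcome belongs to the largest rank, whose density is $k\tau^{k-1}$. Differencing the powers of this outcome identifies $\int_0^1(v'\beta(\tau))^j\tau^{k-1}d\tau$ for all $j$. These moments locate the quantiles at which $\beta$ takes each of its values. The variation of $\beta$ across quantiles then separates the values of $\gamma$. Thus slope heterogeneity, which causes the bias of the fixed effects estimator, is here a source of identification.

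\subsection{No Panel Length Suffices for All Slopes}

The number of periods in Theorem~\ref{th:several}(ii) increases with the number of oscillations of $\beta$. The next result shows that some increase is unavoidable, even in the most favorable design.

\begin{theorem}[\bf Non-Identification]\label{th:prouhet}
Let $d=1$, $T\geq2$ and $\tau_0\in(0,1)$. There are $C^\infty$ functions $\theta,\tilde\theta$ on $[0,1]$, each with finitely many strictly monotone pieces, and random functions $\alpha_i,\tilde\alpha_i$, each with finitely many realizations, such that $\theta(\tau_0)\neq\tilde\theta(\tau_0)$ and the following holds. Let the $z_{it}$ be iid with any distribution on $[-1,1]$, independent of the intercept function, and impose Assumption~\ref{ass:IR}. Then $(\theta,\alpha_i)$ and $(\tilde\theta,\tilde\alpha_i)$ define equivalent structures. In both, the density of $y_{it}$ given $(z_{it},A_i)$ is positive and has bounded derivatives of all orders.
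\end{theorem}

The two slope functions are different arrangements of the same small bumps. The intercept functions move these bumps along the outcome axis at random, in such a way that $T$ draws cannot distinguish the arrangements.

\section{Fixed-$T$ Estimator}
\label{sec:estimator}

The identification results give a consistent minimum distance estimator, of the kind used for random coefficients by \citet{BeranMillar1994}. Let $\Theta$ and $\mathcal A$ be sets of continuous slope and intercept functions on $(0,1)$. We take them to be compact under locally uniform convergence and to satisfy the bounds in Assumption~\ref{ass:RC} uniformly. Let $\mathcal N$ be a weakly compact set of distributions on a compact subset of $\R^d$.

Let $\mathcal M$ consist of the pairs $(\theta,\Pi)$ in which $\theta\in\Theta$, $\Pi$ is a distribution on $\mathcal A\times\mathcal N$, and the monotonicity requirement of Assumption~\ref{ass:QR} holds. Here $\Pi$ is the joint distribution of an individual's intercept function and regressor distribution. We distinguish three settings.
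\begin{itemize}
\item For Theorem~\ref{th:iff}, Assumption~\ref{ass:WV} holds, all members of $\Theta$ are monotone, and $W_i=(y_{i1},z_i)$.
\item For Theorem~\ref{th:several}(i), all members of $\Theta$ have monotone first coordinate, and $W_i=(y_{i1},z_i)$.
\item For Theorem~\ref{th:several}(ii), Assumption~\ref{ass:IR} is imposed, and $W_i=(y_i,z_i)$.
\end{itemize}
In the last two settings the true structure satisfies the conditions placed on the first structure in Theorem~\ref{th:several}, and the members of $\mathcal N$ satisfy Assumption~\ref{ass:CD} with a common bound. In each setting $(\theta,\Pi)$ determines the distribution $P_{\theta,\Pi}$ of $W_i$. With $P_N$ the empirical distribution of $W_i$ and $d_{\rm BL}$ the bounded Lipschitz metric, define
\[
 (\widehat\theta,\widehat\Pi)\in\operatorname*{argmin}_{(\theta,\Pi)\in\mathcal M}\;d_{\rm BL}(P_{\theta,\Pi},P_N).
\]

\begin{theorem}[\bf Consistency]\label{th:consistent}
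In each of the three settings, suppose that the true pair $(\theta^0,\Pi^0)$ belongs to $\mathcal M$. Then the minimum is attained. As $N\to\infty$ with $T$ fixed, almost surely $\widehat\theta\to\theta^0$ uniformly on compact subsets of $(0,1)$.
\end{theorem}

The estimator does not use the differencing weights, and it does not impose analyticity on the fitted design.

\section{Extension: Endogenous Regressors}
\label{sec:iv}

Now let $x_{it}$ be a scalar endogenous regressor and $z_{it}$ a scalar instrument, with
\begin{equation}
 y_{it}=x_{it}\,\theta(U_{it})+\alpha_i(U_{it}),\qquad x_{it}=\pi_{it}z_{it}+\eta_{it}.
 \label{eq:iv}
\end{equation}
The outcome equation is that of the panel quantile IV model in AHW. We add a linear first stage whose coefficients may depend arbitrarily on $(A_i,U_{it})$.

\begin{assumption}{IV}{Instrument}\label{ass:IV}
Model \eqref{eq:iv} holds. Given $A_i$, the vector $(U_{it},\pi_{it},\eta_{it})$ is independent of $z_i$, and $U_{it}$ is uniform. For some $\kappa>0$ we have $\kappa\leq|\pi_{it}|\leq1/\kappa$, and $\E[|\eta_{it}|^j\mid A_i]$ is bounded for each $j$. Assumptions~\ref{ass:CI}, \ref{ass:RC} and~\ref{ass:CD} hold for $z_{it}$, with $\cZ$ an interval.
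\end{assumption}

\begin{theorem}[\bf Endogenous Regressor]\label{th:iv}
Let two specifications satisfy Assumption~\ref{ass:IV} and give the same distribution of $(y_i,x_i,z_i)$. Suppose that $f_i$ admits differencing with $r$ auxiliary periods and that $T\geq2+2r$. Then $\theta(U)$ and $\tilde\theta(U)$ have the same distribution. In particular, $\theta=\tilde\theta$ almost everywhere if both are nondecreasing, or if both are nonincreasing.
\end{theorem}

\section{Conclusions}

An infinite-dimensional fixed effect does not by itself prevent point identification of quantile slopes in a short panel. What matters is the distribution of the regressors and the shape of the slope function. For monotone slopes and a scalar regressor we have characterized the designs that give identification, and two periods suffice for a large class of continuous designs.

Several questions remain open. We prove consistency but no rate of convergence. The argument uses moments of high order, so we expect nonparametric estimation to be slow, and large-$T$ bias correction remains the practical route to inference. Our necessity result uses serially dependent ranks. We do not know whether a condition like Assumption~\ref{ass:AD} is needed for monotone slopes when the ranks are independent. We also do not know whether $4L$ is the smallest possible number of periods in Theorem~\ref{th:several}(ii).

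\appendix

\section{Proofs}

We repeatedly use the following standard fact. A finite signed measure on $\R^p$ whose total variation integrates $\exp(c\|x\|)$ for some $c>0$ is determined by its moments within this class. Indeed, its Fourier transform is analytic near $\R^p$, and the moments give the Taylor coefficients at zero.

\subsection{Proof of Theorem~\ref{th:iff}}

\paragraph{(a) implies (b).}
Put $m_j=\E\theta(U)^j$. Then $\E[y_{i1}^j\mid z_i,A_i]=m_jz_{i1}^j+R_i(z_{i1})$, where $R_i$ is a polynomial of degree less than $j$. Its coefficients $\binom jl\int\theta^l\alpha_i^{j-l}$ are bounded by Assumption~\ref{ass:RC}.

Suppose that $m_j\neq\tilde m_j$. Toss a fair coin, draw an effect and a regressor history from the first structure on heads and from the second on tails, and let $A_i^*$ record the coin and the effect. This is a representation, and the coin is independent of $z_i$. Define
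\[
 P(s)=s^j+\frac{2R_i(s)}{m_j-\tilde m_j}\ \text{ on heads},\qquad
 P(s)=s^j-\frac{2\tilde R_i(s)}{m_j-\tilde m_j}\ \text{ on tails}.
\]
Then
\[
 \E[P(z_{i1})\mid z_i]=\frac{\E[y_{i1}^j\mid z_i]-\tilde\E[y_{i1}^j\mid z_i]}{m_j-\tilde m_j}=0,
\]
which contradicts (a). So all moments agree, and (b) follows.

\paragraph{(a) implies (c).}
If $z_{i1}=z_{i2}$ almost surely, then $z_{i1}$ is a function of $A_i$ and \eqref{eq:WV} holds with $j=1$. Hence $\Pr(z_{i1}\neq z_{i2})>0$. By (b), each of $\theta$ and $\tilde\theta$ equals almost everywhere either the quantile function of $\theta(U)$ or its reflection about $1/2$. It remains to determine the direction when $\sigma^2=\operatorname{Var}\theta(U)>0$. Let
\[
 K_i(z)=\int_0^1\{\theta(\tau)-m_1\}\{z\theta(\tau)+\alpha_i(\tau)\}\,d\tau=z\sigma^2+K_i(0).
\]
Expanding the squares gives
\begin{equation}
 \E\big[(y_{i1}-m_1z_{i1})^2-(y_{i2}-m_1z_{i2})^2\,\big|\,z_i,A_i\big]
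 =(z_{i1}-z_{i2})\{K_i(z_{i1})+K_i(z_{i2})\}.
 \label{eq:direction}
\end{equation}
If $\theta$ is nondecreasing, then $K_i(z_{it})\geq0$, because it is the covariance of two nondecreasing functions of $U$. The term in braces is then at least $\sigma^2|z_{i1}-z_{i2}|$. If $\theta$ is nonincreasing, it is at most $-\sigma^2|z_{i1}-z_{i2}|$. Multiplying \eqref{eq:direction} by $z_{i1}-z_{i2}$ and taking expectations therefore gives an observable moment whose sign is the direction of $\theta$.

\paragraph{If (a) fails, then (b) and (c) fail.}
Let $P_i(s)=\sum_{l\leq j}c_l(A_i)s^l$, with $c_j=1$, satisfy \eqref{eq:WV}. By symmetry, $\E[P_i(z_{it})\mid z_i]=0$ for every $t$. Adding a constant to the regressor preserves \eqref{eq:WV} and changes $\alpha_i$ only by a fixed multiple of $\theta$. We may therefore assume $z_{it}\geq1$. We construct a structure for each small $\varepsilon\geq0$ and show that all of them are equivalent.

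\emph{Slopes and intercepts.} Let $\ell$ be the logistic density, so that $|(\log\ell)'|\leq1$, and fix a small $\rho>0$. Choose a nonzero $\psi\in C_c^\infty(\R)$ and a function $\chi\in C_c^\infty(-\rho,\rho)$ with integral one. Put
\[
 \mu_i(b,a)=\frac{\ell(b)}{2\rho}\,1\{|a|<\rho\}+\varepsilon\sum_{l=0}^jc_l(A_i)\,\psi^{(l)}(b)\,\chi^{(j-l)}(a).
\]
For small $\varepsilon$ this is a positive probability density on $\R\times(-\rho,\rho)$. Its first marginal is $\nu_\varepsilon=\ell+\varepsilon\psi^{(j)}$, which does not depend on $A_i$. Let $\theta_\varepsilon$ be the quantile function of $\nu_\varepsilon$. It is smooth and strictly increasing, and the distribution of $\theta_\varepsilon(U)$ changes with $\varepsilon$.

Let $V_i$ be uniform and independent of $(A_i,z_i)$, and take $(A_i,V_i)$ as the new individual effect. Let $h_i(b)$ be the $V_i$-quantile of $a$ given $b$ under $\mu_i$, and set $\alpha_i=h_i\circ\theta_\varepsilon$. The conditional distribution function of $a$ given $b$ differs from $(a+\rho)/(2\rho)$ by $O(\varepsilon)$ uniformly, and the same holds for its first partial derivatives. The implicit function theorem gives $h_i'=O(\varepsilon)$ uniformly. Thus, for $z\geq1$, the map $b\mapsto zb+h_i(b)$ is an increasing bijection of $\R$. Assumption~\ref{ass:RC} and the monotonicity in Assumption~\ref{ass:QR} hold.

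\emph{Distribution of one outcome.} Given $(A_i,V_i)$, the variable $z\theta_\varepsilon(U)+\alpha_i(U)$ has density
\[
 p_i(y\mid z)=\frac{\nu_\varepsilon(b)}{z+h_i'(b)}\qquad\text{at }y=zb+h_i(b).
\]
After averaging over $V_i$, the pair $(\theta_\varepsilon(U),\alpha_i(U))$ has density $\mu_i$. Integration by parts then gives
\[
 \E[p_i(y\mid z)\mid A_i]=\int\mu_i(b,y-zb)\,db
 =\bar p(y\mid z)+\varepsilon P_i(z)\int\psi(b)\chi^{(j)}(y-zb)\,db ,
\]
where $\bar p(y\mid z)=(2\rho z)^{-1}\int_{-\rho}^\rho\ell((y-a)/z)\,da$. Consequently,
\begin{equation}
 \E[p_i(y\mid z_{it})\mid z_i]=\bar p(y\mid z_{it})\qquad\text{for every }t.
 \label{eq:marginals}
\end{equation}

\emph{Joint distribution.} At $y=zb+h_i(b)$ and $|a|<\rho$ we have $|(y-a)/z-b|\leq2\rho$. Hence $|\log(p_i/\bar p)|\leq2\rho+O(\varepsilon)$. Choose first $\rho$ and then $\varepsilon$ so small that $|p_i/\bar p-1|\leq1/(2T)$. Given $(z_i,A_i,V_i)$, let $y_i$ have the density
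\[
 \prod_{t=1}^T\bar p(y_t\mid z_{it})\left[1+\sum_{t=1}^T\left\{\frac{p_i(y_t\mid z_{it})}{\bar p(y_t\mid z_{it})}-1\right\}\right].
\]
This density is positive, and its $t$th marginal is $p_i(\cdot\mid z_{it})$. Let $U_{it}$ be the corresponding distribution function evaluated at $y_{it}$. Then Assumption~\ref{ass:QR} holds. By \eqref{eq:marginals}, the density of $y_i$ given $z_i$ is $\prod_t\bar p(y_t\mid z_{it})$, which does not depend on $\varepsilon$. \qed

\subsection{Proof of Lemma~\ref{lem:designs}}

In cases (a) and (b), differencing of order zero is immediate. Suppose that differencing fails for some $j\geq1$ and $\varepsilon>0$. By scaling,
\begin{equation}
 \|Z_j(\omega)\|_2\leq\varepsilon^{-1}\max_{l<j}\|Z_l(\omega)\|_2\qquad\text{for all }\omega.
 \label{eq:bound}
\end{equation}
Write $\Gamma(s)$ for $G_i(s)$, viewed as an element of $L^2$.

\paragraph{Case (a).}
By \eqref{eq:bound}, the linear map $(Z_0(\omega),\ldots,Z_{j-1}(\omega))\mapsto Z_j(\omega)$ is well defined and bounded on a subspace of $(L^2)^j$. Extend it by continuity to the closure, by zero on the orthogonal complement, and then to complex scalars. Call the resulting operator $B$. Taking $\omega$ to be a point mass gives
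\[
 s^j\Gamma(s)=B\big(\Gamma(s),s\Gamma(s),\ldots,s^{j-1}\Gamma(s)\big),\qquad s\in I.
\]
By the Cauchy estimates, the local Taylor series of $G_i$ converge uniformly in $A_i$. So $\Gamma$ is a holomorphic map from $\Omega$ to complex $L^2$, and the last display holds on all of $\Omega$ by the identity theorem. Taking norms,
\[
 |s|^j\,\|\Gamma(s)\|_2\leq\|B\|\Big(\sum_{l<j}|s|^{2l}\Big)^{1/2}\|\Gamma(s)\|_2 .
\]
Hence $\Gamma(s)=0$ for all sufficiently large $s\in\Omega$. These points form a nonempty open set, so $\Gamma\equiv0$. This is a contradiction.

\paragraph{Case (b).}
The vectors $\Gamma(s)$ span a space of finite dimension $n$. Since $\Gamma$ is continuous and not identically zero, there are $jn+1$ distinct points at which it is nonzero. The conditions $Z_l(\omega)=0$ for $l<j$ are $jn$ linear equations, so some $\omega\neq0$ supported on these points satisfies them. Applying \eqref{eq:bound} in turn to $\omega,s\omega,s^2\omega,\ldots$ gives $Z_l(\omega)=0$ for every $l$. Thus $\int q\,\Gamma\,d\omega=0$ for every polynomial $q$. Choosing $q$ to vanish at all but one point of the support of $\omega$ gives a contradiction.

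\paragraph{Case (c).}
By continuity, there is a fixed subinterval of $I$ on which $G_i$ is positive with positive probability. Choose distinct $s_0,\ldots,s_j$ in it, and numbers $e_m$ with $\sum_me_ms_m^l=1\{l=j\}$ for $l\leq j$. Put $h_m=e_m\prod_{m'\neq m}G_i(s_{m'})$. Then
\[
 \sum_{m=0}^js_m^l\,G_i(s_m)\,h_m=1\{l=j\}\prod_{m=0}^jG_i(s_m),\qquad l\leq j,
\]
and the product has positive norm. By completeness, each $h_m$ is an $L^2$ limit of finite linear combinations of the variables $\prod_{t\leq r}f_i(z_t)$. Since $G_i$ is bounded, substituting these approximations and rescaling gives the required $\omega$.

\paragraph{Generic designs.}
For fixed $\omega$, the quantity $\|Z_l(\omega)\|_2^2$ is a weakly continuous function of the design. For $j,m\geq1$, the set of designs for which some $\omega$ satisfies $m\max_{l<j}\|Z_l(\omega)\|_2<\|Z_j(\omega)\|_2$ is therefore open. The intersection of these sets consists exactly of the designs for which $G_i$ admits differencing. By case (b) it contains all finitely supported designs, which are dense. \qed

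\subsection{Proof of Theorem~\ref{th:designs}}

\paragraph{Part (i).}
Suppose that \eqref{eq:WV} holds in a representation with effect $A_i^*$. For a bounded function $w$ that vanishes outside $\cZ^{1+r}$, put
\[
 Z_l^*=\E[z_{i1}^l\,w(z_{i1},\ldots,z_{i,1+r})\mid A_i^*].
\]
Multiply \eqref{eq:WV} by $w(z_{i1},\ldots,z_{i,1+r})\,z_{i,2+r}^j\,w(z_{i,2+r},\ldots,z_{i,2+2r})$ and take expectations. Conditional independence gives $\E[(Z_j^*+\sum_{l<j}c_lZ_l^*)Z_j^*]=0$. Hence
\[
 \|Z_j^*\|_2\leq C\max_{l<j}\|Z_l^*\|_2,
\]
where $C$ does not depend on $w$. Each $\|Z_l^*\|_2^2$ is the expectation of a function of $z_{i1},\ldots,z_{i,2+2r}$. The same inequality therefore holds in the original representation.

Any finitely supported $\omega$ is a weak limit of measures with bounded Lebesgue densities $w$ and uniformly bounded total variation. Since $f_i$ is bounded and continuous, the inequality passes to $Z_l(\omega)$ by dominated convergence. This contradicts Definition~\ref{def:diff} for $\varepsilon<1/C$.

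\paragraph{Part (ii).}
Take the monic polynomial whose roots are the support points.

\paragraph{Part (iii).}
Let $\mathcal P$ be the set of polynomial densities on $[0,1]$ with $|f-1|\leq1/2$ on the disk $|s|\leq R$. Write $f^{\otimes T}(z)=\prod_tf(z_t)$, and let $e_k(z)$ be the $k$th elementary symmetric polynomial in $z_1,\ldots,z_T$. We first find maps $S_\sigma:\mathcal P\to\mathcal P$, indexed by a set of $q=(T+1)^2$ symbols, such that
\begin{equation}
 e_k\,f^{\otimes T}=\sum_\sigma a_{k\sigma}(f)\,(S_\sigma f)^{\otimes T},\qquad k=1,\ldots,T,
 \label{eq:closure}
\end{equation}
with coefficients that are bounded uniformly in $f\in\mathcal P$.

Since $\prod_t(1+cz_t)=\sum_kc^ke_k(z)$, each $e_k$ is a fixed linear combination of $\prod_t(1+mz_t)$, $m=0,\ldots,T$. Write $(1+ms)f(s)=n_mg_m(s)$, where $g_m$ is a density and $1\leq n_m\leq1+T$. On the disk, $|g_m-1|\leq M:=1+\frac32(1+TR)$. The expression $\{1+\rho(g_m-1)\}^{\otimes T}$ is a polynomial of degree at most $T$ in $\rho$. Its value at $\rho=1$ is thus a fixed linear combination of its values at $\rho_l=l/(2MT)$, $l=0,\ldots,T$. This proves \eqref{eq:closure} with $S_{(m,l)}f=1+\rho_l(g_m-1)\in\mathcal P$.

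Let $A_i$ be a random finite word in these symbols, where each word $w$ of length $n\geq0$ has probability $\frac12(2q)^{-n}$. For the empty word let $f_w=1$ and $\eta_k(w)=0$. Recursively, let
\[
 f_{w\sigma}=S_\sigma f_w,\qquad \eta_k(w\sigma)=2q\,a_{k\sigma}(f_w),
\]
and set $f_i=f_{A_i}$. The $\eta_k$ are bounded. Summing \eqref{eq:closure} over words gives $\E[\eta_k(A_i)f_i^{\otimes T}]=e_k\,\E[f_i^{\otimes T}]$, that is, $\E[\eta_k(A_i)\mid z_i]=e_k(z_i)$. Therefore
\[
 \E\Big[z_{i1}^T+\sum_{k=1}^T(-1)^k\eta_k(A_i)z_{i1}^{T-k}\;\Big|\;z_i\Big]=\prod_{t=1}^T(z_{i1}-z_{it})=0,
\]
which is \eqref{eq:WV}. \qed

\subsection{Proof of Theorem~\ref{th:several}}

\begin{lemma}[Leading coefficients]\label{lem:leading}
Let two specifications satisfy Assumptions~\ref{ass:CI} and~\ref{ass:CD} and give the same distribution of the data. Let $\zeta_1,\ldots,\zeta_k:I\to\cZ$ be continuous, put $G_i(s)=\prod_{t\leq k}f_i(\zeta_t(s))$, and let $T\geq2k+2r$. Let $\varphi$ be an integrable function of the data. Suppose that in each specification $\E[\varphi\mid z_i,A_i]=m_i(z_{i1},\ldots,z_{ik})$, where $m_i$ is continuous and uniformly bounded on $\cZ^k$, and
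\[
 m_i(\zeta_1(s),\ldots,\zeta_k(s))=\sum_{l\leq j}c_l(A_i)s^l\qquad\text{whenever }G_i(s)>0,
\]
with $|c_l|\leq C$. If $\omega$ is as in Definition~\ref{def:diff} for $(j,\varepsilon)$, then $\|\tilde Z_j(\omega)\|_2=1$ and
\[
 \big|\E[c_jZ_j(\omega)^2]-\tilde\E[\tilde c_j\tilde Z_j(\omega)^2]\big|\leq2jC\varepsilon .
\]
In particular, if $G_i$ admits differencing and $c_j$, $\tilde c_j$ are constants, then $c_j=\tilde c_j$.
\end{lemma}

\begin{proof}
Put $n=2k+2r$. The signed measure $B\mapsto\E[\varphi\,1\{(z_{i1},\ldots,z_{in})\in B\}]$ on $\cZ^n$ has the density $\E[m_i(z_1,\ldots,z_k)\prod_{t\leq n}f_i(z_t)]$ with respect to $\lambda^{\otimes n}$. This density is continuous and $\lambda$ has support $\cZ$, so the two specifications give it the same value at every point. Hence they agree on
\[
 \E\Big[\sum_{l\leq j}c_l(A_i)s^l\,G_i(s)\prod_{t\leq r}f_i(z_t)\cdot G_i(\bar s)\prod_{t\leq r}f_i(\bar z_t)\Big]
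\]
for all $(s,z)$ and $(\bar s,\bar z)$ in $I\times\cZ^r$. Multiply by $\bar s^j$ and integrate against $\omega\otimes\omega$. It follows that they agree on $\sum_{l\leq j}\E[c_lZ_lZ_j]$. The same argument with $\varphi=1$ shows that they agree on every $\|Z_l\|_2$. In both specifications, each term with $l<j$ is at most $C\varepsilon$ in absolute value by the Cauchy--Schwarz inequality.
\end{proof}

For $v\in\mathcal V$, the outcome at the regressor value $z^0+sv$ is $s\,v'\beta(U_{it})+q_i(U_{it})$, where $q_i=z^{0\prime}\theta+\alpha_i$. This function of $U_{it}$ is nondecreasing whenever $f_i(z^0+sv)>0$.

\paragraph{Step 1: Moments of $\beta$.}
Take $\varphi=(\max_{t\leq k}y_{it})^j$ and $\zeta_t(s)=z^0+sv$, with $k=1$ in part (i) and $k\leq2L$ in part (ii). Assumption~\ref{ass:RC} gives the continuity and the bounds required in Lemma~\ref{lem:leading}. Where $G_i(s)>0$, the conditional mean of $\varphi$ is
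\[
 k\int_0^1\{s\,v'\beta(\tau)+q_i(\tau)\}^j\,\tau^{k-1}d\tau .
\]
For $k=1$ this does not use Assumption~\ref{ass:IR}. By the lemma, the structures agree on $\E[(v'\beta(U))^jU^{k-1}]$. This is a homogeneous polynomial in $v$, so they agree on all its coefficients. As this holds for every $j$, they agree on the measures
\begin{equation}
 B\mapsto\E\big[U^{k-1}1\{\beta(U)\in B\}\big].
 \label{eq:measures}
\end{equation}
In particular, $\beta(U)$ and $\tilde\beta(U)$ have the same distribution $\nu$.

\paragraph{Step 2: $\beta=\tilde\beta$ in part (i).}
We can rescale a nonzero element of $\mathcal V$ to $v=1$. Choose $s_1\neq s_2$ with $\E[f_i(z^0+s_1v)f_i(z^0+s_2v)]>0$, which is possible by continuity. The calculation \eqref{eq:direction} applies with $(\beta,q_i,s_t)$ in place of $(\theta,\alpha_i,z_{it})$. By the density argument in Lemma~\ref{lem:leading}, the structures agree on
\[
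 \E\big[f_i(z^0+s_1v)f_i(z^0+s_2v)\{K_i(s_1)+K_i(s_2)\}\big].
\]
As before, its sign is the direction of monotonicity. With Step~1, this gives $\beta=\tilde\beta$ almost everywhere.

\paragraph{Step 3: $\beta=\tilde\beta$ in part (ii).}
Let $\kappa_b$ and $\tilde\kappa_b$ be the conditional distributions of $U$ given $\beta(U)=b$ and given $\tilde\beta(U)=b$. By \eqref{eq:measures}, for $\nu$-almost every $b$ they have the same moments up to order $2L-1$. For almost every $b$, the distribution $\kappa_b$ is carried by the roots of some monic polynomial $P_b$ of degree $L$. Hence
\[
 \int\tau^{2L}d\tilde\kappa_b-\int\tau^{2L}d\kappa_b=\int P_b^2\,d\tilde\kappa_b\geq0 .
\]
The left side integrates to zero against $\nu$, because $U$ is uniform in both structures. So $\tilde\kappa_b$ is also carried by the roots of $P_b$ for almost every $b$. Two distributions on the same set of at most $L$ points coincide if their moments agree up to order $L-1$. Thus $(U,\tilde\beta(U))$ has the distribution of $(U,\beta(U))$, which is carried by the graph of $\beta$. This gives $\beta=\tilde\beta$ almost everywhere.

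\paragraph{Step 4: $\gamma=\tilde\gamma$.}
Set $L=1$ in part (i), and let $\Delta_h=(z^h-z^0)'\theta$. For $k\leq L$, apply Lemma~\ref{lem:leading} to $2k$ periods, the first $k$ at $z^h+sv$ and the next $k$ at $z^0+sv$. Take
\[
 \varphi=\Big(\max_{t\leq k}y_{it}\Big)^{j+1}-\Big(\max_{k<t\leq2k}y_{it}\Big)^{j+1}.
\]
Where the weight is positive, the conditional mean is
\[
 k\int_0^1\big[\{s\,v'\beta+q_i+\Delta_h\}^{j+1}-\{s\,v'\beta+q_i\}^{j+1}\big]\tau^{k-1}d\tau .
\]
Again the case $k=1$ does not use Assumption~\ref{ass:IR}. The terms in $s^{j+1}$ cancel, and the coefficient of $s^j$ is the constant $(j+1)k\,\E[(v'\beta(U))^j\Delta_h(U)U^{k-1}]$. Arguing as in Step~1 and using $\beta=\tilde\beta$, we obtain
\[
 \int(\Delta_h-\tilde\Delta_h)(\tau)\,\tau^{k-1}\,d\kappa_b(\tau)=0,\qquad k=1,\ldots,L,
\]
for $\nu$-almost every $b$. Since $\kappa_b$ has at most $L$ support points, the Vandermonde system gives $\Delta_h=\tilde\Delta_h$ almost everywhere. The linear independence in Assumption~\ref{ass:AD}(i) now gives $\gamma=\tilde\gamma$ almost everywhere. \qed

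\subsection{Proof of Theorem~\ref{th:prouhet}}

Let $b_0(\tau)=\exp[-1/\{\tau(1-\tau)\}]$, which vanishes with all its derivatives at $0$ and $1$. A \emph{pattern} is a pair $(b,H)$ of the following kind. The function $b$ on $[0,1]$ is a finite concatenation of horizontally rescaled copies of $\pm b_0$. The random function $H$ is an increasing $C^\infty$ diffeomorphism of $[0,1]$ with finitely many realizations, each equal to the identity near $0$ and $1$.

Let $\xi$ be the distribution of $(H(U),b(U))$ given $H$. It is a random probability measure, and $\E\xi^{\otimes k}$ is the joint distribution of $k$ such pairs with a common $H$ and independent ranks. Two patterns are \emph{$k$-equivalent} if $\E\xi^{\otimes k}=\E\tilde\xi^{\otimes k}$. This implies the same equality for all smaller $k$.

\begin{lemma}\label{lem:patterns}
For every $k\geq0$ there are $k$-equivalent patterns with $b\neq\tilde b$.
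\end{lemma}

\begin{proof}
For $k=0$ take $b_0$ and $-b_0$, with $H$ the identity. Suppose that $(b,H)$ and $(\tilde b,\tilde H)$ are $k$-equivalent. Put $M=2^{k+2}-1$, and split $\{0,\ldots,M\}$ into the sets $\mathcal E$ and $\mathcal O$ of integers with even and odd binary digit sum. Prouhet's identity
\[
 \sum_{e\in\mathcal E}x^e-\sum_{o\in\mathcal O}x^o=\prod_{m=0}^{k+1}(1-x^{2^m})
\]
exhibits a zero of order $k+2$ at $x=1$. Thus $|\mathcal E|=|\mathcal O|$, and the uniform distributions on $\mathcal E$ and $\mathcal O$ have the same moments up to order $k+1$.

\emph{Construction.} Divide $[0,n]$ into $n=5M+1$ unit blocks. Mark the blocks numbered $2M+1+e$ for $e\in\mathcal E$. Each marked block carries a copy of $(\tilde b,\tilde H)$, and each other block carries a copy of $(b,H)$. The copies are independent. Concatenating the first components and rescaling to $[0,1]$ defines $b^+$. Concatenating the second components defines a random diffeomorphism $J$ of $[0,n]$ that maps each block to itself.

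Next divide $[0,4M+1]$ into unit slots: $M$ left slots, $2M+1$ middle slots and $M$ right slots. Independently of $J$, draw $o$ uniformly from $\mathcal O$, and then draw a uniformly random subset $S\subset\{1,\ldots,M\}$ of size $M-o$. Fill the slots with the blocks in order, as follows. The $m$th left slot takes two blocks if $m\in S$. The $m$th right slot takes two blocks if $m\notin S$. Every other slot takes one block. This uses all $n$ blocks.

A single block is mapped to its slot by translation. A pair of blocks is mapped to its slot by a translate of one fixed increasing $C^\infty$ diffeomorphism $[0,2]\to[0,1]$ with slope one near both ends. This defines a diffeomorphism $F_S:[0,n]\to[0,4M+1]$. Fix an increasing $C^\infty$ diffeomorphism $g:[0,4M+1]\to[0,1]$ with slope $1/n$ near both ends, and put
\[
 H^+(\tau)=g\big(F_S(J(n\tau))\big).
\]
Then $(b^+,H^+)$ is a pattern. Define $(\tilde b^+,\tilde H^+)$ by the same construction with $\mathcal E$ and $\mathcal O$ interchanged. The marked blocks differ, so $b^+\neq\tilde b^+$.

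\emph{Two properties of the construction.} The left slots hold $2M-o$ blocks. The marked block with index $e$ therefore lands in middle slot $e+o+1$. So outer slots contain only unmarked blocks, and
\begin{equation}
 \Pr(\text{middle slot $m$ is marked})=\frac{\#\{(e,o)\in\mathcal E\times\mathcal O:e+o+1=m\}}{|\mathcal O|}.
 \label{eq:marked}
\end{equation}
This probability is unchanged when $\mathcal E$ and $\mathcal O$ are interchanged.

Also, for a fixed set $B$, the probability that $B\subset S$ given $|S|$ is a polynomial of degree $|B|$ in $|S|$. By the equality of moments and inclusion--exclusion, any $k+1$ of the indicators $1\{m\in S\}$ have the same joint distribution in the two constructions.

\emph{Equivalence.} Up to the fixed map $g$, the measure $\xi^+$ is a sum $\sum_m\zeta_m$ of its restrictions to the slots. Given $S$, the $\zeta_m$ are independent. The conditional distribution of $\zeta_m$ depends only on whether the slot is doubled, for an outer slot, or on whether it is marked, for a middle slot. These conditional distributions are the same in both constructions. Expand $\E(\xi^+)^{\otimes(k+1)}$ into terms $\E[\zeta_{m_1}\otimes\cdots\otimes\zeta_{m_{k+1}}]$.

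If all $k+1$ indices equal one middle slot, the term depends only on \eqref{eq:marked}, so the constructions agree on it. Otherwise each middle slot occurs at most $k$ times. By $k$-equivalence, its factor in the conditional expectation given $S$ is the same whether or not it is marked. The remaining factors depend on at most $k+1$ indicators $1\{m\in S\}$, so the constructions agree again. The new patterns are therefore $(k+1)$-equivalent.
\end{proof}

Take $T$-equivalent patterns and a point $\tau^*$ at which $b\neq\tilde b$. Rescale both patterns to a subinterval of $(0,1)$, chosen so that $\tau^*$ is sent to $\tau_0$. On each of the two remaining intervals, use a rescaled copy of $b_0$ and the identity map. This adds the same nonrandom measure to rescaled versions of $\xi$ and $\tilde\xi$, so it preserves $T$-equivalence. We now have $b(\tau_0)\neq\tilde b(\tau_0)$.

Let $\Phi$ be the standard normal distribution function. Set $\theta=\varepsilon b$ and $\alpha_i=\Phi^{-1}\circ H$, and define $\tilde\theta$ and $\tilde\alpha_i$ in the same way. Then $y_{it}$ is a fixed function of $z_{it}$ and $(H(U_{it}),b(U_{it}))$, so the two distributions of $(y_i,z_i)$ coincide.

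Finally, $y_{it}=h(\Phi^{-1}(U_{it}))$, where $h(x)=\varepsilon z_{it}b(\Phi(x))+\Phi^{-1}(H(\Phi(x)))$. The second term is an increasing diffeomorphism of $\R$ that equals the identity outside a compact set. For small $\varepsilon>0$, the derivative $h'$ is thus bounded away from zero and all derivatives of $h$ are bounded, uniformly over $z_{it}$ and the finitely many $H$. This gives Assumptions~\ref{ass:QR} and~\ref{ass:RC}. The conditional distribution function of $y_{it}$ is $\Phi\circ h^{-1}$, which gives the stated properties of the density. \qed

\subsection{Proof of Theorem~\ref{th:consistent}}

Write $Q(\tau,z)=z'\theta(\tau)+\alpha(\tau)$. For a bounded continuous $\varphi$, the integral
\[
 \int\varphi\big(\{Q(\tau_t,z_t),z_t\}_{t\leq T}\big)\prod_{t\leq T}\nu(dz_t)\,d\tau_t
\]
is continuous in $(\theta,\alpha,\nu)\in\Theta\times\mathcal A\times\mathcal N$. Indeed, along a convergent sequence and for fixed $\tau_1,\ldots,\tau_T$, the integrand converges uniformly in the $z_t$, and dominated convergence applies. The domain is compact, so the integral is uniformly continuous. Hence $(\theta,\Pi)\mapsto P_{\theta,\Pi}$ is continuous, with the weak topology for $\Pi$.

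The monotonicity requirement says that
\[
 \int\!\!\int\!\!\int_{\tau<\tau'}\min\big\{1,[Q(\tau,z)-Q(\tau',z)]_+\big\}\,d\tau\,d\tau'\,\nu(dz)\,\Pi(d\alpha,d\nu)=0 .
\]
The left side is continuous by the same argument. So $\mathcal M$ is compact and the minimum is attained.

Let $P^0=P_{\theta^0,\Pi^0}$. Almost surely $d_{\rm BL}(P_N,P^0)\to0$, and then $d_{\rm BL}(P_{\widehat\theta,\widehat\Pi},P^0)\leq2d_{\rm BL}(P_N,P^0)\to0$. Every limit point $(\theta,\Pi)$ of the estimator therefore satisfies $P_{\theta,\Pi}=P^0$.

The identification arguments for Theorems~\ref{th:iff} and~\ref{th:several}(i) use only the distributions of $(y_{it},z_i)$ for single periods $t$. Each of these is obtained from the distribution of $(y_{i1},z_i)$ by permuting the regressors. Thus $\theta=\theta^0$ almost everywhere in all three settings, and everywhere by continuity. Compactness of $\Theta$ gives $\widehat\theta\to\theta^0$. \qed

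\subsection{Proof of Theorem~\ref{th:iv}}

Drop the subscripts of the first period. We have $x=\pi z+\eta$ and $y=\pi\theta(U)z+\{\eta\theta(U)+\alpha_i(U)\}$. For nonnegative integers with $a+b\leq j$, take $\varphi=z^{j-a-b}x^ay^b$. Its conditional mean is a polynomial of degree at most $j$ in $z$ with bounded coefficients. The coefficient of $z^j$ is $\E[\pi^a\{\pi\theta(U)\}^b\mid A_i]$.

Apply Lemma~\ref{lem:leading} with $k=1$ and $\zeta_1(s)=s$. Use one $\omega$ for all $a+b\leq j$, with $\varepsilon$ so small that the error bound is at most $1/j$. The variable $Z_j(\omega)^2$ is nonnegative and has mean one. Let $P_j$ be the distribution of $(\pi,\pi\theta(U))$ after reweighting individuals by it, and define $\tilde P_j$ in the same way. The moments of $P_j$ and $\tilde P_j$ of order at most $j$ differ by at most $1/j$.

The reweighting depends only on $A_i$, so $U$ remains uniform. The two coordinates are bounded by $1/\kappa$ and $|\theta(U)|/\kappa$. Hence the $P_j$ and $\tilde P_j$ have a uniformly bounded exponential moment. Along a subsequence both converge weakly, together with all their moments. The two limits have the same moments and are therefore equal.

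The ratio of the second coordinate to the first is continuous on the closed set where the first is bounded away from zero by the smaller of $\kappa$ and $\tilde\kappa$. It has the distribution of $\theta(U)$ under every $P_j$, and that of $\tilde\theta(U)$ under every $\tilde P_j$. These two distributions are thus equal. The last claim follows because a nondecreasing $\theta$ is almost everywhere the quantile function of $\theta(U)$, and a nonincreasing $\theta$ is its reflection. \qed

\end{document}
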